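\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\DE}{{\mathbb D}_E}
\newcommand{\DM}{{\mathbb D}_M}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\BB}{\mathscr B}
\newcommand{\Oexp}{\mathscr O^{\exp}}
\newcommand{\Oinf}{\mathscr O^{\mathrm{inf}-h_K}}
\newcommand{\LL}{\mathcal L}
\newcommand{\IL}{\mathcal I\!\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\bar d}
\newcommand{\vt}{\overline\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the inversion formula\\ for Laplace hyperfunctions}
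\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Honda and Umeta that the Laplace
transformation of Laplace hyperfunctions with proper convex support and
its \v{C}ech Dolbeault inverse are inverse to each other. Both halves of
the theorem are reduced to computations in one variable on a product of
sectors.
\end{abstract}

\tableofcontents

\section{Introduction}

H.~Komatsu \cite{Ko} introduced Laplace hyperfunctions of one variable
as a foundation of the Heaviside calculus. N.~Honda and K.~Umeta proved
a vanishing theorem \cite{HU1} and an edge of the wedge theorem
\cite{HU2} for holomorphic functions of exponential type, and thereby
obtained the sheaf of Laplace hyperfunctions of several variables. A
Laplace transform and an inverse transform for supports in a convex cone
were constructed in \cite{U}.

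In \cite{HU3}, Honda and Umeta defined the two transformations $\LL$ and
$\IL$ by means of the relative \v{C}ech Dolbeault cohomology of
\cite{HIS}. Their main result, in Section 8 of \cite{HU3}, is that $\LL$
and $\IL$ are inverse to each other for supports in a proper convex set
$K$. The proof leaves the Dolbeault setting. It constructs Stein
coverings, compares the \v{C}ech, intuitive and Dolbeault
representations, and reconstructs a \v{C}ech representative from a
Dolbeault one. It also needs a deformation argument for the support of
$\IL(f)$, and an analytic continuation in a parameter of the contours.

The aim of this paper is to prove the same theorem, for the same two
maps and for general $K$, without these steps. We take affine
coordinates in which $K$ lies in the interior of the first orthant, and
make two observations.
\begin{enumerate}
\item The function $f$ is holomorphic on the $n$-th power $\Delta^n$ of
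a plane domain. Its iterated Borel transform $F$ gives a representative
of $\IL(f)$ whose first component is
$$
F(z)\,\db\chi(z_1)\wedge\cdots\wedge\db\chi(z_n),
$$
where $\chi$ cuts off a sector around $[0,\infty)$. The support of
$\IL(f)$ can be read off from this representative, and
$\LL\circ\IL=\mathrm{id}$ is Cauchy's formula.
\item A $\db$-closed form supported in a product of sectors has a
primitive supported in a slightly larger product, provided that its
Laplace transform vanishes when it has top degree. A telescoping sum
then shows that $\LL$ is injective.
\end{enumerate}
Apart from textbook facts, we quote only the edge of the wedge theorem
of \cite{HU2}, which is what makes Laplace hyperfunctions a sheaf. We
assume no lemma of \cite{HU3}; in particular, we check that $\LL$ and
$\IL$ are well defined.

Several ingredients come from earlier work. The cut-off formula for
$\LL$ and the proof of Lemma \ref{lem:kernel} are those of \cite{HU3}.
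So is the idea of splitting the inverse integral into orthants and
gluing the pieces to one holomorphic function; our change is to use a
chain which is an exact product, so that Komatsu's computation applies
to each variable. The Cauchy kernel with an exponential weight is also
used in \cite{HU2,HU3}. Lemma \ref{lem:sector} adapts the
Dolbeault--Grothendieck induction \cite[Section 2.3]{Ho} (see \cite{AM}
for compact supports in a polydisc), and the telescoping sum is the
usual Mittag-Leffler argument.

Section 2 fixes the notation and gives a way to write down relative
cocycles. Sections 3 and 4 treat $\LL$ and $\IL$, respectively. The
inversion formula is stated and proved in Section 5.

\section{Preparations}

\subsection{Radial compactification and adapted coordinates}

Let $M=\RR^n$ and $E=\CC^n$. We write $z=x+iy\in E$,
$\zeta=\xi+i\eta\in E^*$, $\zeta z=\sum\zeta_kz_k$ and
$\jb z=(1+|z|^2)^{1/2}$. The map $z\mapsto z/\jb z$ identifies the
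radial compactification $\DE=E\sqcup E_\infty$ with the closed unit
ball, and $\DM=M\sqcup M_\infty$ with its real part. Points at infinity
are regarded as unit vectors, and likewise for the dual spaces.

For a real affine function $\ell$ on $E$, the quotient $\ell/\jb z$
extends continuously to $\DE$. We call $\ell$ \emph{positive} or
\emph{negative} at a point of $\DE$ if this extension is so. If $\ell$
is positive on a compact set, then $\ell\ge c\jb z$ near that set for
some $c>0$.

Throughout, $K\subset\DM$ is a non-empty closed set such that $K\cap M$
is convex and dense in $K$. Put
$$
N=\{\zeta\in E^*_\infty;\ \re\zeta x>0\ \ (x\in K\cap M_\infty)\},
\qquad h_K(\zeta)=\inf_{x\in K\cap M}\re\zeta x .
$$
The set $N$ is denoted by $\mathrm N^*_{pc}(K)$ in \cite{HU3}. As there,
we assume that $N\cap M^*_\infty$ is non-empty and connected, and we fix
a point $\xi_0$ in it. The set $N$ is then open and connected. The
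function $h_K$ is upper semi-continuous, and finite on $N$. If
$\zeta\in N$ and $r<h_K(\zeta)$, then $\re\zeta z-r$ is positive on $K$.

\begin{df}
An affine coordinate system $(x_1,\dots,x_n)$ of $M$ is \emph{adapted}
if every $x_k$ is positive on $K$ and the components of $\xi_0$ are
non-negative. Its \emph{orthant} $Q$ is the closure of $[0,\infty)^n$ in
$\DM$.
\end{df}

In adapted coordinates, if $\xi\in[0,\infty)^n\setminus\{0\}$, then
$\zeta=\xi+i\eta$ has its direction in $N$ and $h_K(\zeta)\ge0$.

\begin{lem}\label{lem:adapted}
Adapted systems exist, and $K$ is the intersection of their orthants.
\end{lem}
\begin{proof}
Since $K\neq\DM$, it suffices to find, for $x^*\in\DM\setminus K$, an
adapted system with $x_1$ negative at $x^*$. View $\DM$ as the set of
rays in $M\times[0,\infty)$, and affine functions on $M$ as linear forms
on $M\times\RR$. Then $K$ is the closure of the cone over
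$(K\cap M)\times\{1\}$, a closed convex cone. Hence some affine $\ell$
is non-negative on $K$ and negative at $x^*$. Let $\ell_0=\xi_0x-r$ with
$r<h_K(\xi_0)$. Adding a small multiple of $\ell_0$, we make $\ell$
positive on $K$. After a small perturbation we also have $d\ell\ne0$
and, if $n\ge2$, $d\ell\notin\RR\xi_0$. Put $x_1=\ell$. If $n=1$, then
$d\ell$ is a positive multiple of $\xi_0$ because $N\cap M^*_\infty$ is
connected. If $n\ge2$, put $x_2=\ell_0$ and take generic small
perturbations of $\ell_0$ as $x_3,\dots,x_n$.
\end{proof}

\subsection{The relative \v{C}ech Dolbeault complex}

For $V\subset\DE$ open, let $\QQ(V)$ consist of the smooth functions on
$V\cap E$ each of whose derivatives is $O(e^{H|z|})$ on each compact
subset of $V$. The constant $H$ may depend on the derivative and on the
compact set. The sheaf $\QQ$ is fine, since it contains the smooth
functions on the closed ball. Let $\Oexp$ be its subsheaf of holomorphic
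functions, and $\QQ^{(0,q)}$ the sheaf of $(0,q)$-forms with
coefficients in $\QQ$. The definitions of \cite{HU3} presuppose the
following form of Dolbeault's lemma.

\begin{lem}
The complex $\QQ^{(0,\bullet)}$ is a resolution of $\Oexp$.
\end{lem}
\begin{proof}
By a linear change of coordinates, it is enough to consider the point
$(1,0,\dots,0)\in E_\infty$. In the coordinates $w_1=z_1$,
$w_k=z_k/z_1$ $(k\ge2)$, it has a basis of neighborhoods of the form
(truncated sector)$\times$(polydisc), and the growth condition is that
each derivative be $O(e^{H|w_1|})$. The usual induction
\cite[Theorem 2.3.3]{Ho} removes $d\bar w_n,\dots,d\bar w_2$ from a
closed form of positive degree by Cauchy transforms over discs, which
preserve this condition. What remains is $0$ or $g\,d\bar w_1$ with $g$
holomorphic in $w_2,\dots,w_n$. Cut off $g$ in $w_1$ and convolve it
with $e^{aw_1}/(\pi w_1)$ for large $a$. This gives a primitive which is
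$O(e^{a|w_1|})$. Its derivatives grow at most exponentially, by the
interior estimates for $\db$ on polydiscs of a fixed size.
\end{proof}

Consequently, for a closed set $Z\subset\DM$, the groups
$H^q_Z(\DE;\Oexp)$ are computed by the complex (see \cite{HIS})
$$
C^q_Z=\QQ^{(0,q)}(\DE)\oplus\QQ^{(0,q-1)}(\DE\setminus Z),\qquad
\vt(\nu_1,\nu_{01})=(\db\nu_1,\ \nu_1-\db\nu_{01}).
$$
Using all forms and $d$ in place of $\db$, we get the relative de Rham
complex, with differential $D$. The projection $\rho$ onto the
anti-holomorphic part satisfies $\rho D=\vt\rho$.

\begin{teo}[{\cite[Theorem 3.12]{HU2}}]\label{teo:edge}
The sheaf $\mathscr H^q_{\DM}(\Oexp)$ vanishes for $q\ne n$.
\end{teo}

Up to orientation, $\mathscr H^n_{\DM}(\Oexp)$ is the sheaf
$\BB^{\exp}$ of Laplace hyperfunctions. Let $\BB_Z$ be the space of
Laplace hyperfunction densities supported in $Z$, which is
$\Gamma_Z(\DM;\BB^{\exp}\otimes\mathscr V^{\exp})$ in the notation of
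\cite{HU3}. We trivialize the density and orientation factors by
$\nu\mapsto\nu\wedge dz$, where $dz=dz_1\wedge\dots\wedge dz_n$, and by
orienting $E$ with $(y_1,\dots,y_n,x_1,\dots,x_n)$. Theorem
\ref{teo:edge} then gives
$$
\BB_Z=H^n(C^\bullet_Z),
$$
and the inclusion $\BB_Z\subset\BB_{Z'}$ for $Z\subset Z'$ is induced by
restricting $\nu_{01}$. We make no other use of that theorem.

\subsection{Cocycles given by shrinking families}

Let $\Xi=A_t+dt\wedge B_t$ be a smooth form on $(0,1]\times E$, each of
whose derivatives is $O(e^{H|z|})$ locally uniformly in $t$. We say that
$\Xi$ \emph{shrinks to} $Z$ if every point of $\DE\setminus Z$ has a
neighborhood on which $\Xi$ vanishes for all small $t$. Then
$$
I(\Xi)=\Big(A_1,\ \int_0^1B_t\,dt\Big)
$$
is a cochain relative to $\DE\setminus Z$. Since
$d\Xi=d_zA_t+dt\wedge(\partial_tA_t-d_zB_t)$, we have
$I(d\Xi)=D\,I(\Xi)$. In the same way, with
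$\dd=dt\wedge\partial_t+\db$, forms in $dt$ and $d\bar z$ satisfy
\begin{equation}\label{eq:chain}
I(\dd\,\Xi)=\vt\, I(\Xi).
\end{equation}

For $0<t\le1$ we consider the plane sets
$$
S_t=\{x+iy;\ x\ge-t,\ |y|\le t\jb x\}\ \subset\
\Sigma=\{x+iy;\ |y|\le x+3\}.
$$
The $(t/2)$-neighborhood of $S_t$ lies in $S_{2t}$, and the closures of
$S_t^n$ in $\DE$ decrease to the orthant $Q$ as $t\to0$. Fix a smooth
function $\phi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on
$[1,\infty)$, and put
$$
\chi(t,x+iy)=\phi\Big(\frac{-x}t\Big)\,\phi\Big(\frac{|y|}{t\jb x}\Big)
\qquad(x+iy\in\CC).
$$
Thus $\chi(t,\cdot)$ is $1$ on $S_{t/2}$ and $0$ outside $S_t$. On
$(0,1]\times E$ we put
$$
\chi_k=\chi(t,z_k),\qquad \kappa_k=\phi\big(|y_k|/(t\jb x)\big)
\qquad(k=1,\dots,n).
$$
Both are $1$ for $z_k\in S_{t/2}$ and $0$ for $|y_k|\ge t\jb x$. Their
derivatives are bounded, locally uniformly in $t$.

Let $G$ be holomorphic on $\{y_1\cdots y_n\ne0\}$ and $O(e^{H|z|})$ on
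each set $\{|y_l|\ge c\jb z \text{ for all } l\}$, $c>0$. The form
$G\,\dd\kappa_1\wedge\dots\wedge\dd\kappa_n$ is $\dd$-closed and shrinks
to $\DM$; here and below, derivatives of $G$ are bounded by Cauchy's
inequalities. We define
$$
b(G)=\big[I(G\,\dd\kappa_1\wedge\dots\wedge\dd\kappa_n)\big]\in\BB_{\DM}.
$$

\begin{lem}\label{lem:b}
\begin{enumerate}
\item Fix $k$. If $G$ is holomorphic on $\{y_l\ne0 \text{ for } l\ne k\}$
and $O(e^{H|z|})$ on each set $\{|y_l|\ge c\jb z\text{ for } l\ne k\}$,
then $b(G)=0$.
\item If $G$ is holomorphic on $(\CC\setminus[0,\infty))^n$ and
$O(e^{H|z|})$ on each $(\CC\setminus S_t)^n$, then
$$
b(G)=\big[I(G\,\dd\chi_1\wedge\dots\wedge\dd\chi_n)\big]\in\BB_Q.
$$
\end{enumerate}
\end{lem}
\begin{proof}
In case 1, apply \eqref{eq:chain} to
$G\kappa_k\bigwedge_{l\ne k}\dd\kappa_l$, which shrinks to $\DM$. In
case 2, consider
$$
G\,(\kappa_k-\chi_k)\,\dd\chi_1\wedge\dots\wedge\dd\chi_{k-1}\wedge
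\dd\kappa_{k+1}\wedge\dots\wedge\dd\kappa_n .
$$
This form vanishes as soon as some $z_l\in S_{t/2}$ or some
$|y_l|\ge t\jb x$. Hence it is smooth, has the required growth, and
shrinks to $\DM$. By \eqref{eq:chain} we may therefore replace
$\kappa_k$ by $\chi_k$ for $k=1,\dots,n$ in turn. The resulting form is
supported in $S_t^n$, so it shrinks to $Q$.
\end{proof}

\section{Laplace transformation $\LL$}

\subsection{Definition and growth}

Let $\Oinf(N)$ be the space of germs along $N$ of functions $f$,
holomorphic on the finite part of a neighborhood of $N$ in
$\mathbb D_{E^*}$, with the following property: for every
$\epsilon>0$, each point of $N$ has a neighborhood on which
$|f(\zeta)|\le Ce^{-h_K(\zeta)+\epsilon|\zeta|}$. As $N$ is connected,
$f$ is determined by its germ at one point of $N$, and even by its real
values near one point of $N\cap M^*_\infty$.

\begin{df}
Let $u=[(\nu_1,\nu_{01})]\in\BB_K$ and $\zeta_0\in N$. Take
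$\varphi\in\QQ(\DE)$, equal to $1$ near $K$, such that $\re\zeta_0z-r$
is positive on $\operatorname{supp}\varphi$ for some $r$. Put
\begin{equation}\label{eq:cut}
\nu_\varphi=\varphi\nu_1+\db\varphi\wedge\nu_{01}
=\nu_1-\db\big((1-\varphi)\nu_{01}\big)\ \in\QQ^{(0,n)}(\DE).
\end{equation}
The Laplace transform of $u$ near $\zeta_0$ is
$\LL u(\zeta)=\int_Ee^{-\zeta z}\nu_\varphi\wedge dz$.
\end{df}

If $\varphi$ is supported in a domain $U$, Stokes' formula turns this
into
$\int_Ue^{-\zeta z}\nu_1\wedge dz-\int_{\partial U}e^{-\zeta z}\nu_{01}\wedge dz$,
which is the definition in Section 6 of \cite{HU3}.

\begin{lem}
This defines a map $\LL:\BB_K\to\Oinf(N)$.
\end{lem}
\begin{proof}
For some $c>0$ we have $\re\zeta_0z\ge r+2c|z|$ on
$\operatorname{supp}\varphi$. Hence
$|e^{-\lambda\theta z}|\le e^{-\lambda r-\lambda c|z|}$ there, if
$|\theta-\zeta_0|\le c$ and $\lambda>0$. So, for large $\lambda$, the
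integral is holomorphic at $\zeta=\lambda\theta$ and is
$O(e^{-\lambda r})$, and Stokes' formula may be applied. We have
$\nu_\varphi-\nu_{\varphi'}=\db((\varphi-\varphi')\nu_{01})$, and
$\nu_\varphi=\db(\varphi\tau_1+\db\varphi\wedge\tau_{01})$ when
$\nu=\vt\tau$. Thus the germ at $\zeta_0$ depends only on $u$, and these
germs patch together. Finally, we may take $r=h_K(\zeta_0)-\epsilon$,
and then $h_K(\theta)\le r+2\epsilon$ for $\theta$ near $\zeta_0$.
\end{proof}

If $Q$ is the orthant of an adapted system, a cut-off function for $Q$
is also one for $K$. Hence the germ of $\LL u$ in the direction
$(1,\dots,1)$ may be computed from a representative of $u$ in $C^n_Q$.

\section{Laplace inverse transformation $\IL$}

\subsection{Definition}

Let $f\in\Oinf(N)$. We begin with its domain.

\begin{lem}\label{lem:domain}
Fix adapted coordinates and a representative of $f$. There is a positive
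increasing Lipschitz function $p(s)=o(s)$ on $[0,\infty)$ such that $f$
is holomorphic near
$$
P=\{\xi+i\eta;\ \xi\in[0,\infty)^n,\
\xi_1+\dots+\xi_n\ge p(\max_k|\eta_k|)\}
$$
and $|f(\zeta)|\le C_\epsilon e^{\epsilon|\zeta|}$ on $P$ for every
$\epsilon>0$.
\end{lem}
\begin{proof}
For $m=1,2,\dots$, define $P_m$ like $P$, with $R_m+s/m$ in place of
$p(s)$. The directions of its points lie in a compact subset of $N$
independent of $R_m$, and $h_K\ge0$ on $P_m$. So we can choose positive
$R_m\uparrow\infty$ such that $f$ is holomorphic near $P_m$ and
$|f|\le e^{|\zeta|/m}$ on $P_m$. Put $p(s)=\min_m(R_m+s/m)$. Then
$P=\bigcup P_m$. Since $P_l\setminus P_m$ is bounded for $l<m$, the
bound $|f|\le e^{|\zeta|/m}$ holds on $P$ outside a bounded set.
\end{proof}

We call a positive Lipschitz function $\psi(s)=o(s)$ \emph{admissible}
if $f$ has a representative which is holomorphic near
$$
\Pi=\{\lambda\xi_0+i\eta;\ \lambda\ge\psi(|\eta|)\}
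$$
and satisfies $|f|\le C_\epsilon e^{A\lambda+\epsilon|\eta|}$ on $\Pi$,
for some $A$ and all $\epsilon>0$. Admissible functions exist by the
lemma, and all those allowed in Section 7 of \cite{HU3} are admissible.
Let $\gamma^*$ be the chain $\eta\mapsto\psi(|\eta|)\xi_0+i\eta$,
oriented by $\eta$.

Next put $Y=S^{n-1}\times\DE$, $Y_\RR=S^{n-1}\times\DM$ and
$$
\Omega=\{(\theta,z)\in Y;\ \theta y\text{ is positive at }z\}.
$$
Consider forms in $z$ which depend measurably on $\theta\in S^{n-1}$ and
satisfy the bounds defining $\QQ$ locally uniformly for almost all
$\theta$. By Poincar\'e's homotopy formula on convex neighborhoods, they
form a fine resolution of the pull-back $\mathscr F$ to $Y$ of the sheaf
of $L^\infty_{loc}$-functions on $S^{n-1}$. By the Thom isomorphism, the
$n$-th cohomology of the de Rham complex relative to $Y\setminus Y_\RR$
is therefore $L^\infty(S^{n-1})$. The isomorphism is
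$(\omega_1,\omega_{01})\mapsto\int_B\omega_1-\int_{\partial B}\omega_{01}$,
where $B$ is a ball about $0$ in $\{x=0\}$, oriented by $y$.

A cochain $(\sigma_1,\sigma_{01})$ is \emph{supported in} $\Omega$ if
$\Omega$ contains the supports of $\sigma_1$ in $Y$ and of $\sigma_{01}$
in $Y\setminus Y_\RR$. A \emph{kernel} is an $n$-cocycle $\omega$ of
class $1$ supported in $\Omega$; these are the conditions D1 and D2 of
\cite{HU3}. An example is given in the next subsection.

\begin{df}
For a kernel $\omega$ and an admissible $\psi$, we set
$$
\IL(f)=\left[\frac1{(2\pi i)^n}\int_{\gamma^*}
\rho(\omega)(\eta/|\eta|,z)\,e^{\zeta z}f(\zeta)\,d\zeta\right]\in\BB_{\DM}.
$$
\end{df}

All integrals of this kind converge by one estimate. If
$\zeta=\xi+i\eta$ runs over a set on which $|\xi|=o(|\eta|)$, and $\xi$
is bounded for bounded $\eta$, then for each $c>0$ there is $C$ with
\begin{equation}\label{eq:conv}
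\re\zeta z\le(|\xi|-c|\eta|)\jb z\le C\jb z-c|\eta|/2
\qquad\text{whenever }\eta y\ge c|\eta|\jb z .
\end{equation}

\begin{lem}\label{lem:kernel}
The class $\IL(f)$ is well defined and independent of $\omega$.
\end{lem}
\begin{proof}
Let $\sigma$ be any cochain supported in $\Omega$. By compactness,
$\theta y\ge c\jb z$ on the support of $\sigma_1$, and on the part of
the support of $\sigma_{01}$ over a given compact subset of
$\DE\setminus\DM$. Since $|f|\le C_\epsilon e^{\epsilon|\eta|}$ on
$\gamma^*$, \eqref{eq:conv} shows that the integral, with $\sigma$ in
place of $\omega$, converges with all its derivatives and lies in
$C^\bullet_{\DM}$. It takes $D$ to $\vt$.

It remains to see that the difference of two kernels is $D\sigma$ with
$\sigma$ supported in $\Omega$. Put $Y'=Y\setminus\Omega$. In the ball
model, the segments to the point $-i\theta/2$ deform both $Y'$ and
$Y'\setminus Y_\RR$, over $S^{n-1}$, onto the same section. By homotopy
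invariance \cite[Section 2.7]{KS},
$H^\bullet(Y',Y'\setminus Y_\RR;\mathscr F)=0$. Hence the inclusion of
the subcomplex of cochains supported in $\Omega$, which computes
$H^\bullet(Y,Y\setminus Y_\RR;\mathscr F_\Omega)$, is a
quasi-isomorphism.
\end{proof}

Both $\LL$ and $\IL$ may be computed in any affine coordinates. Linear
changes are absorbed by the density and orientation factors, and a
change of origin multiplies $\LL u$, $f$ and $e^{-h_K}$ by the same
exponential. The classes of kernels and of chains $\gamma^*$ are
preserved, the norm in $\psi(|\eta|)$ being arbitrary.

\subsection{A representative of product type}

Fix adapted coordinates, an admissible $\psi$ with its representative of
$f$, and $p$ as in Lemma \ref{lem:domain}. Put
$$
\Delta=\{w\in\CC;\ \re w\ge p(|\im w|)\},\qquad\text{so that}\quad
\Delta^n\subset P .
$$
We use two kinds of paths from $p(0)$ to infinity in $\Delta$. The first
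are the boundary curves $r\mapsto p(r)\pm ir$, which have directions
$v=\pm i$. The second are the broken lines
$$
\gamma(v)=[p(0),R]\cup(R+[0,\infty)v)\qquad(\re v>0),
$$
which lie in $\Delta$ for $R$ large. For
$z\in(\CC\setminus[0,\infty))^n$, choose paths $\gamma_k$ whose
directions satisfy $\re(v_kz_k)<0$, and define
\begin{equation}\label{eq:F}
F(z)=\Big(\frac i{2\pi}\Big)^n\int_{\gamma_1\times\dots\times\gamma_n}
f(\zeta)e^{\zeta z}\,d\zeta .
\end{equation}
The directions allowed for $z_k$ form a non-empty arc, and $f$ is
infra-exponential on $\Delta^n$. By Cauchy's theorem in each variable,
$F$ does not depend on the paths. In particular it is holomorphic.

If $z_k\notin S_t$, one of $v=1,\ t/2+i,\ t/2-i$ satisfies
$\re(vz_k)\le-t/2$. Using these three broken lines, with $R=R(t)$, we
get $|F(z)|\le Ce^{R\sum|z_k|}$ on $(\CC\setminus S_t)^n$. Thus Lemma
\ref{lem:b}.2 applies to $F$.

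\begin{prop}\label{prop:product}
We have
$\IL(f)=\big[I(F\,\dd\chi_1\wedge\dots\wedge\dd\chi_n)\big]\in\BB_Q$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:b}.2 we have to show that $\IL(f)=b(F)$. For
$\alpha\in\{\pm1\}^n$, let $1_\alpha$ be the characteristic function of
$\{\alpha_ky_k>0\text{ for all }k\}$. For $\theta$ in the orthant
$\{\alpha_k\theta_k>0\text{ for all }k\}$, put
$$
\omega(\theta,\cdot)=(-1)^n\alpha_1\cdots\alpha_n\,
I(1_\alpha\,d\kappa_1\wedge\dots\wedge d\kappa_n).
$$
This is a cocycle. It is supported in $\Omega$, because
$t\jb x/2\le\alpha_ky_k\le t\jb x$ on the support of the family. Its
class is $1$: on $\{x=0\}$ the second component vanishes for large $y$,
and $d\kappa_k$ has integral $-\alpha_k$ over $\{\alpha_ky_k>0\}$.

With this kernel, the definition reads $\IL(f)=b(F_{g_0})$, where
$g_0(\eta)=\psi(|\eta|)\xi_0$ and, for $y_1\cdots y_n\neq0$,
$$
F_g(z)=\Big(\frac i{2\pi}\Big)^n\int_{r\in[0,\infty)^n}f(\zeta)e^{\zeta z}d\zeta,
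\qquad \zeta=g(\eta)+i\eta,\quad \eta_k=r_k\operatorname{sgn}y_k .
$$
Here the chain is oriented by $r$. Consider also
$$
g_1(\eta)=\big(\psi(|\eta|)+C\,p(\max_k|\eta_k|)\big)\xi_0,\qquad
g_2(\eta)=\big(p(|\eta_1|),\dots,p(|\eta_n|)\big),
$$
with $C$ large. Then $F_{g_2}=F$. The linear homotopy from $g_0$ to
$g_1$ keeps $\zeta$ in $\Pi$, and the one from $g_1$ to $g_2$ keeps it
in $P$. Both are Lipschitz, and along them $|\xi|=o(|\eta|)$ and
$|f|\le C_\epsilon e^{\epsilon|\eta|}$.

By \eqref{eq:conv} and Stokes' formula on $[0,1]\times[0,\infty)^n$, we
have $F_{g_{j+1}}-F_{g_j}=G_1+\dots+G_n$ for $j=0,1$, where $G_k$ is the
integral over the face $r_k=0$. On that face $\eta_k=0$, so the chain
does not depend on the sign of $y_k$, and \eqref{eq:conv} applies as
soon as $|y_l|\ge c\jb z$ for all $l\ne k$. Hence $b(G_k)=0$ by Lemma
\ref{lem:b}.1, and $b(F_{g_0})=b(F)$.
\end{proof}

\section{Laplace inversion formula}

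We can now prove the theorem of Honda and Umeta, in the general form
which appears as the corollary in Section 8 of \cite{HU3}.

\begin{teo}\label{teo:main}
Let $K\subset\DM$ be a closed set such that $K\cap M$ is convex and
dense in $K$, and $N\cap M^*_\infty$ is non-empty and connected. For
every choice of $\xi_0$, $\psi$ and $\omega$, the hyperfunction $\IL(f)$
is supported in $K$, and
$$
\LL:\BB_K\longrightarrow\Oinf(N),\qquad
\IL:\Oinf(N)\longrightarrow\BB_K
$$
are inverse to each other. In particular, $\IL$ is independent of these
choices.
\end{teo}

For $K=\emptyset$ we have $h_K=+\infty$ and both spaces are zero, so we
keep the assumption $K\ne\emptyset$. If $K$ is a cone with vertex $a$,
then $h_K(\zeta)=\re a\zeta$ on $N$. Writing $\mathscr O^{\mathrm{inf}}$
for the germs of infra-exponential type, we obtain the theorem stated in
the same section of \cite{HU3}.

\begin{cor}
Let $G\ne\emptyset$ be a proper closed convex cone in $M$, $a\in M$ and
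$K=\overline{a+G}$. If $n=1$, assume that $N\cap M^*_\infty$ is
connected. Then $\LL$ and $\IL$ are mutually inverse maps between
$\BB_K$ and $e^{-a\zeta}\mathscr O^{\mathrm{inf}}(N)$.
\end{cor}

\subsection{The proof of $\LL\circ\IL=\mathrm{id}$}

By Proposition \ref{prop:product}, $u=\IL(f)$ is supported in the
orthant of every adapted system. Hence $u\in\BB_K$ by Lemma
\ref{lem:adapted}.

Fix one adapted system. It suffices to prove $\LL u(\zeta)=f(\zeta)$ for
real $\zeta$ near infinity in the direction $(1,\dots,1)$. Both
components of the representative in Proposition \ref{prop:product} are
supported in $\Sigma^n$, and $1+\sum(x_k+3)$ is positive on the closure
of $\Sigma^n$. So we may take $\varphi=1$ near that closure. Stokes'
formula in each variable gives, with $\chi_k$ taken at $t=1$,
$$
\LL u(\zeta)
=\int_Ee^{-\zeta z}F\,\db\chi_1\wedge\dots\wedge\db\chi_n\wedge dz
=\int_{(L_--L_+)^n}e^{-\zeta z}F(z)\,dz ,
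$$
where $L_\pm$ are the outgoing rays $-3+[0,\infty)(1\pm i)$ bounding
$\Sigma$. (Recall that each plane is oriented by $(y_k,x_k)$.)

For $z_k\in L_\pm$ we use the path $\gamma_\pm=\gamma(1\pm2i)$ in
\eqref{eq:F}, with the same $R$ for both signs, and we take all
$\zeta_k>R$. Write $z_k=-3+r(1\pm i)$, and write $w_k\in\gamma_\pm$ as
$w^0+s(1\pm2i)$ with $w^0\in[p(0),R]$ and $s\ge0$. Then
$$
\re\,(w_k-\zeta_k)z_k=(w^0-\zeta_k)(r-3)-s(3+r)\le C-(\zeta_k-R)r-3s,
$$
so Fubini's theorem applies. Since
$\int_{L_\pm}e^{(w_k-\zeta_k)z_k}dz_k=e^{3(\zeta_k-w_k)}/(\zeta_k-w_k)$,
we obtain
$$
\LL u(\zeta)=\frac1{(2\pi i)^n}\int_{(\gamma_--\gamma_+)^n}
f(w)\prod_{k=1}^n\frac{e^{3(\zeta_k-w_k)}}{w_k-\zeta_k}\,dw .
$$
The chain $\gamma_--\gamma_+$ is the counterclockwise boundary of the
sector $\{|\im w|\le2(\re w-R)\}\subset\Delta$, which has each $\zeta_k$
in its interior. The integrand decays exponentially on the $n$-th power
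of this sector. By Cauchy's formula, $\LL u(\zeta)=f(\zeta)$.\qed

\subsection{The proof of $\IL\circ\LL=\mathrm{id}$}

In view of the previous subsection, it is enough to prove that $\LL$ is
injective. Let $\mathcal A^q_t$ be the space of forms in
$\QQ^{(0,q)}(\DE)$ which vanish outside $S_t^n$, and put
$\mathcal A_t^{-1}=0$. For $\mu\in\mathcal A^n_t$, the integral
$\hat\mu(\zeta)=\int_Ee^{-\zeta z}\mu\wedge dz$ is real analytic where
all $\zeta_k$ are real and large. We write $\hat\mu=0$ if it vanishes
there.

\begin{lem}\label{lem:sector}
Let $t\le1/4$, and let $\mu\in\mathcal A^q_t$ be $\db$-closed. If $q=n$,
assume that $\hat\mu=0$. Then $\mu=\db\sigma$ for some
$\sigma\in\mathcal A^{q-1}_{4t}$.
\end{lem}
\begin{proof}
Let $\iota_k$ be the contraction with $\partial/\partial\bar z_k$, and
let $*_k$ denote convolution in $z_k$. A closed form satisfies
$\db\iota_k\mu=\partial\mu/\partial\bar z_k$. Hence, for each of the two
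functions $\Phi(w)$ used below,
\begin{equation}\label{eq:hom}
\db(\Phi*_k\iota_k\mu)=\frac{\partial\Phi}{\partial\bar w}*_k\mu .
\end{equation}

First take $\Phi=\phi(2|w|/t)/(\pi w)$. Then
$\partial\Phi/\partial\bar w=\delta-\varrho$ with $\varrho$ smooth, and
$\Phi$ and $\varrho$ are supported in $\{|w|\le t/2\}$. Applying
\eqref{eq:hom} for $k=1,\dots,n$, we may replace $\mu$, modulo
$\db\mathcal A^{q-1}_{2t}$, by its convolution with
$\varrho(z_1)\cdots\varrho(z_n)$. By Stokes' formula, this preserves the
condition $\hat\mu=0$. Now $\mu\in\mathcal A^q_{2t}$, and all its
derivatives are $O(e^{H\sum|z_l|})$ with one and the same $H$.

Next take $\Phi=e^{aw}/(\pi w)$ with $a>2H$, so that
$\partial\Phi/\partial\bar w=\delta$, and write $T_k=\Phi\,*_k$. Since
$|w|\le2\re w+9$ on $\Sigma$, the function $e^{H|w|-a\re w}$ decays
exponentially there. Thus $T_k\mu$ is defined and smooth. Its
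derivatives satisfy the same bounds as those of $\mu$, with $e^{H|z_k|}$
replaced by $e^{a|z_k|}$. With $\chi_k=\chi(4t,z_k)$ we have
$\chi_k\mu=\mu$, and \eqref{eq:hom} gives
$$
\mu=\db(\chi_kT_k\iota_k\mu)-\db\chi_k\wedge T_k\iota_k\mu .
$$
The last term is closed and is supported in $\{z_k\in S_{4t}\}$. In the
other variables it obeys the same support and growth conditions as
$\mu$. So we can use this identity for $k=1,\dots,n$ in turn, and find
$\sigma\in\mathcal A^{q-1}_{4t}$ with
$$
\mu-\db\sigma=\pm\,\db\chi_1\wedge\dots\wedge\db\chi_n\cdot G,\qquad
G=T_1\cdots T_n\,\iota_n\cdots\iota_1\mu .
$$
If $q<n$, then $G=0$. If $q=n$, then $G$ is holomorphic on the connected
open set $(\CC\setminus S_{2t})^n$. When all $x_k<-1$, we may insert
$$
\frac{e^{a(z_k-w_k)}}{z_k-w_k}=-\int_a^\infty e^{\zeta_k(z_k-w_k)}d\zeta_k
\qquad(w_k\in S_{2t}),
$$
and we see that $G(z)$ is a constant multiple of
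$\int_{[a,\infty)^n}e^{\zeta z}\hat\mu(\zeta)\,d\zeta$. This is zero,
because $\hat\mu$ is real analytic on $(2H,\infty)^n$ and vanishes for
large $\zeta$. Hence $G=0$ on $(\CC\setminus S_{2t})^n$. Outside that
set some $\db\chi_k$ vanishes, and so $\mu=\db\sigma$.
\end{proof}

Now let $u=[(\nu_1,\nu_{01})]\in\BB_K$ satisfy $\LL u=0$, and take
adapted coordinates. Put $t_j=4^{-j}$ and
$\varphi_j=\prod_k\chi(t_j,z_k)$. The affine functions
$t_jx_k/2\pm y_k$ are positive on $K$, so $\varphi_j=1$ near $K$. Thus
$\varphi_j$ can be used to compute $\LL u$ in the direction
$(1,\dots,1)$, and the form $\nu_{\varphi_j}\in\mathcal A^n_{t_j}$ has
vanishing transform. For $j\ge2$, the lemma gives
$\nu_{\varphi_j}=\db\sigma_j$ with
$\sigma_j\in\mathcal A^{n-1}_{t_{j-1}}$. By \eqref{eq:cut}, the forms
$$
\beta_j=\sigma_j+(1-\varphi_j)\nu_{01}\in\QQ^{(0,n-1)}(\DE)
$$
satisfy $\db\beta_j=\nu_1$, and they agree with $\nu_{01}$ outside
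$S^n_{t_{j-1}}$. Therefore $\beta_j-\beta_{j+1}$ is a closed element of
$\mathcal A^{n-1}_{t_{j-1}}$. By the lemma again, it equals $\db\tau_j$
with $\tau_j\in\mathcal A^{n-2}_{t_{j-2}}$.

The sum $\tau=\sum_{j\ge2}\tau_j$ is locally finite on $\DE\setminus Q$,
and $\db\tau=\beta_2-\nu_{01}$ there. This means that
$$
(\nu_1,\nu_{01})=\vt(\beta_2,\tau)\qquad\text{in } C^\bullet_Q .
$$
Since $\BB_K\subset\BB_Q$, we conclude that $u=0$. Theorem
\ref{teo:main} is proved.\qed

\end{document}
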